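\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The multiparameter Falconer distance theorem]{A short proof of the multiparameter Falconer distance theorem of Du, Ou and Zhang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du, Ou and Zhang showed that a compact set in $\R^{d_1}\times\cdots\times\R^{d_\ell}$, $d_i\geq 2$, has a pinned multiparameter distance set of positive measure once its codimension is less than $\frac{n}{2}-\frac14$ for even $n=\min(d_i)$, or $\frac n2-\frac14-\frac1{4n}$ for odd $n$. We give a short proof whose only deep input is the classical decoupling inequality of Bourgain and Demeter. The main point is that slicing the Littlewood--Paley pieces of a Frostman measure reduces the theorem to a one-parameter estimate. The same reduction improves the threshold for odd $n$.
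\end{abstract}

\maketitle

\section{Introduction}

Fix integers $\ell\geq1$ and $d_1,\dots,d_\ell\geq2$, and put $\vec d=(d_1,\dots,d_\ell)$, $d=\sum_i d_i$ and $d_{\min}=\min_i d_i$. Points of $\R^d$ are written $x=(x_1,\dots,x_\ell)$ with $x_i\in\R^{d_i}$. The multiparameter distance map with pin $x$, and the pinned distance set of $E\subset\R^d$, are
\[
d^x(y):=(|x_1-y_1|,\dots,|x_\ell-y_\ell|),\qquad \Delta^{\vec d}_x(E):=d^x(E)\subset\R^\ell .
\]
The problem is to decide which lower bounds on the Hausdorff dimension $\dim(E)$ force one of the sets $\Delta_x^{\vec d}(E)$, $x\in E$, to have positive Lebesgue measure.

For $\ell=1$ this is the pinned form of Falconer's problem \cite{Fal}. Guth--Iosevich--Ou--Wang \cite{GIOW} reached the threshold $\frac54$ in the plane, and Du--Iosevich--Ou--Wang--Zhang \cite{DIOWZ} reached $\frac d2+\frac14$ in even dimensions. See \cite{DZ,DORZ} for other results with $d\geq3$, and Gan--Liu--Wu \cite{GLW} for a multiscale proof of the planar theorem that avoids decoupling. A proof of Falconer's conjecture was recently released by OpenAI \cite{OAI}; see also \cite{BIY,ILLLR}. That result concerns unpinned distances and one parameter.

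The multiparameter problem goes back to Hambrook--Iosevich--Rice \cite{HIR}, who noted that no threshold below $d-\frac{d_{\min}}2$ is possible. Our subject is the following theorem of Du--Ou--Zhang \cite{DOZ}. For $\ell\geq2$ we know of no earlier proof besides theirs. Related pinned results under different hypotheses are in \cite{GPPP}.

\begin{theorem}[Du--Ou--Zhang]\label{thm:main}
If $E\subset\R^d$ is compact and
\[
\dim(E)>\begin{cases} d-\frac{d_{\min}}2+\frac14, & d_{\min}\text{ even},\\[2pt]
d-\frac{d_{\min}}2+\frac14+\frac1{4d_{\min}}, & d_{\min}\text{ odd},\end{cases}
\]
then $\Delta_x^{\vec d}(E)$ has positive $\ell$-dimensional Lebesgue measure for some $x\in E$.
\end{theorem}

We prove slightly more. If $\mu$ is a Frostman measure whose exponent exceeds this threshold, then the pushforward $d^x_*\mu$ is absolutely continuous for $\mu$-almost every $x$. Apart from textbook facts, the only result we assume is the Bourgain--Demeter decoupling inequality for the paraboloid (Theorem \ref{thm:BD} below), on which the original proof also rests.

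\subsection{Strategy and comparison with the original proof}

The proof in \cite{DOZ} builds a product version of each part of \cite{GIOW,DIOWZ}. It uses product wave packets, $2^\ell-1$ kinds of bad product tubes, a multiparameter radial projection theorem and a multiparameter refined decoupling theorem. As explained there, one cannot simply slice $E$, because a set of large dimension may have only small fibers.

We slice after localizing in frequency, and then none of these tools is needed. Let $\mu$ be a Frostman measure of exponent $d-\kappa$. Its part at frequency $R$ is a sum of $\ell$ functions $F$, each oscillating at frequency $R$ in one variable, say the $i$-th. Pushing forward is a contraction on $L^1$, so the other $\ell-1$ distances can be discarded at no cost. This leaves a one-parameter problem for the slices of $F$. The slices need not satisfy a Frostman condition, and none is required. The good part is controlled by their $L^2$ norms, which are $O(R^{\kappa/2})$ on average. The bound for the bad part is linear in the absolute value of the slice, so after integration it involves only the $i$-th marginal of $\mu$.

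The one-parameter estimate is proved in full. Its division into heavy and light tubes, and its numerology, come from \cite{GIOW,DIOWZ}. Three devices keep the proof short.
\begin{enumerate}
\item Heavy tubes are removed by a cutoff in the pin variable, so no wave packet decomposition is made.
\item Their contribution is bounded by the elementary fact that orthogonal projections of a Frostman measure are slightly better than $L^2$. This replaces the radial projection theorem and the construction of separated subsets.
\item The light tubes are handled by iterating classical decoupling with a slowly varying weight. This replaces refined decoupling and all pigeonholing.
\end{enumerate}
Cutoffs depending on a point and a direction, and summation of dyadic frequency bands in $L^1$, also appear in \cite{OAI,BIY,ILLLR}. The precedents for (2) and (3) are credited in Sections \ref{sec:proj} and \ref{sec:good}.

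\subsection{An application in the odd case}

The reduction accepts other one-parameter estimates as input. With the fractal restriction theorem of Du--Zhang \cite{DZ} it gives the following improvement, which for $\ell=1$ is contained in \cite{DZ}. It plays no role in the proof of Theorem \ref{thm:main}.

\begin{corollary}\label{cor:odd}
For odd $d_{\min}$, the conclusion of Theorem \ref{thm:main} holds whenever $\dim(E)>d-\frac{d_{\min}}2+\frac14+\frac1{8d_{\min}-4}$.
\end{corollary}

\subsection{Structure of the paper and notations}

Section \ref{sec:outline} states the one-parameter estimate and deduces Theorem \ref{thm:main} from it. Section \ref{sec:bad} treats the bad part, using a lemma proved in Section \ref{sec:proj}, and Section \ref{sec:good} treats the good part. Corollary \ref{cor:odd} is proved in the appendix.

A \emph{measure of codimension $\kappa$} in $\R^n$ is a compactly supported Borel probability measure $\nu$ with $\nu(B(x,r))\lesssim r^{n-\kappa}$ for all $x$ and $r>0$. Implicit constants may depend on the dimensions, on $\kappa$, on the measure, on a fixed interval $I$ and on fixed bump functions. They never depend on the frequency $R$ or on the function being estimated.

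We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. In each dimension $n$ we fix a real even Schwartz function $\phi$ such that $\widehat\phi$ equals $1$ on $B(0,\frac12)$ and is supported in $B(0,1)$. We put $\phi_R=R^n\phi(R\,\cdot)$ and $\psi_R=\phi_R-\phi_{R/2}$, so that $\widehat{\psi_R}$ is supported in $\{R/4\leq|\xi|\leq R\}$. If $\nu$ has codimension $\kappa$ and $g$ is a fixed Schwartz function, then summing over dyadic annuli gives
\begin{equation}\label{eq:sup}
\big\|\nu*|R^ng(R\,\cdot)|\big\|_\infty\lesssim R^\kappa,\qquad R\geq1 .
\end{equation}

\section{Proof of Theorem \ref{thm:main}: reduction to one parameter}\label{sec:outline}

For $n\geq2$ let
\[
\kappa_n:=\frac{n-1}2+\frac{\lfloor n/2\rfloor}{2n}.
\]
The hypothesis of Theorem \ref{thm:main} is $\dim(E)>d-\kappa_{d_{\min}}$. Since $\frac{n-1}2<\kappa_n\leq\frac n2-\frac14$, the sequence $\kappa_n$ is increasing.

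By polar coordinates, the pushforward of an integrable function under a distance map has a density, and we identify the two. In the one-parameter case, with $\sigma$ the surface measure on $S^{n-1}$,
\[
d^x_*f(t)=t^{n-1}\int_{S^{n-1}}f(x-t\omega)\,d\sigma(\omega),\qquad x\in\R^n,\ t>0 .
\]
Sections \ref{sec:bad}--\ref{sec:good} prove the following statement. It is essential that $b$ does not depend on $f$.

\begin{theorem}\label{thm:one}
Let $n\geq2$ and $0<\kappa<\kappa_n$. Let $\nu$ be a measure of codimension $\kappa$ in $\R^n$, and let $I\subset(0,\infty)$ be a compact interval. There are $c>0$ and, for each $R\geq16$, a Borel function $b\geq0$ on $\R^n$ with
\begin{equation}\label{eq:b}
\sup_{v\in\R^n}\int b(y+v)\,d\nu(y)\lesssim R^{-c}
\end{equation}
such that the following holds. If $f$ is a Schwartz function with Fourier support in $\{R/4\leq|\xi|\leq R\}$ and $u(x,t):=d^x_*f(t)$, then there is a function $u_g$ with
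\begin{align}
\int\|(u-u_g)(x,\cdot)\|_{L^1(I)}\,d\nu(x)&\lesssim\int|f|\,b,\label{eq:bad}\\
\int\|u_g(x,\cdot)\|_{L^2(I)}^2\,d\nu(x)&\lesssim R^{-\kappa-2c}\|f\|_2^2.\label{eq:good}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:one}]
By Frostman's lemma, $E$ supports a measure $\mu$ of codimension $\kappa$ in $\R^d$ for some $0<\kappa<\kappa_{d_{\min}}$. Let $\mu_R=\mu*(\phi_R\otimes\cdots\otimes\phi_R)$, with one factor for each $\R^{d_i}$. Changing one factor at a time gives
\[
\mu_R-\mu_{R/2}=\sum_{i=1}^\ell F_{i},\qquad
F_{i}:=\mu*(\phi_R\otimes\cdots\otimes\phi_R\otimes\psi_R\otimes\phi_{R/2}\otimes\cdots\otimes\phi_{R/2}),
\]
where $\psi_R$ is in the $i$-th place. Fix a compact interval $I\subset(0,\infty)$. We claim that for some $c>0$,
\begin{equation}\label{eq:claim}
\int\|d^x_*F_{i}\|_{L^1(I^\ell)}\,d\mu(x)\lesssim R^{-c},\qquad R\geq16 .
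\end{equation}

Let $n=d_i$, and let $\nu$ be the marginal of $\mu$ on $\R^{d_i}$. Write points of $\R^d$ as $(y,z)$, where $y\in\R^n$ is the $i$-th variable, and put $f_z=F_{i}(\cdot,z)$. (For $\ell=1$ there is no variable $z$.) If $r\leq1$, the part of the support of $\mu$ above an $r$-ball in $\R^n$ is covered by $O(r^{n-d})$ balls of radius $r$. Hence $\nu$ has codimension $\kappa<\kappa_n$, and Theorem \ref{thm:one} applies to $\nu$ and every $f_z$.

We need three facts about the slices:
\begin{gather}
\|d^x_*F_i\|_{L^1(I^\ell)}\leq\int\|d^{x_i}_*f_z\|_{L^1(I)}\,dz,\label{eq:slice1}\\
\int|f_z(y)|\,dz\lesssim\nu*|\psi_R|(y),\qquad \int\|f_z\|_2\,dz\lesssim R^{\kappa/2}.\label{eq:slice2}
\end{gather}
For the first, test $d^x_*F_i$ against a function $g$ with $|g|\leq1_{I^\ell}$. For fixed $z$, the expression $g(d^x(y,z))$ is a function of $|x_i-y|$ bounded by $1_I$, so its integral against $f_z$ is at most $\|d^{x_i}_*f_z\|_{L^1(I)}$ in modulus. The second fact is immediate from the definition of $F_i$. For the third, Cauchy--Schwarz and \eqref{eq:sup} give
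\[
\Big(\int\|f_z\|_2\,dz\Big)^2\lesssim\iint(1+|z|)^d|F_i|^2\,dy\,dz
\lesssim R^\kappa\iint(1+|z|)^d|F_i|\,dy\,dz\lesssim R^\kappa .
\]

The right side of \eqref{eq:slice1} depends on $x$ only through $x_i$. By \eqref{eq:bad}, \eqref{eq:good} and Cauchy--Schwarz, the left side of \eqref{eq:claim} is therefore
\[
\lesssim\int\Big(R^{-\kappa/2-c}\|f_z\|_2+\int|f_z|\,b\Big)dz
\lesssim R^{-c}+\int|\psi_R(v)|\int b(y+v)\,d\nu(y)\,dv ,
\]
where we used \eqref{eq:slice2}. Now \eqref{eq:b} proves \eqref{eq:claim}.

Sum \eqref{eq:claim} over $i$ and over $R=2^j\geq 16$, and exhaust $(0,\infty)$ by countably many intervals $I$. For $\mu$-almost every $x$, the sequence $d^x_*\mu_{2^j}$ then converges in $L^1_{\rm loc}((0,\infty)^\ell)$. It also converges weakly to $d^x_*\mu$, so $d^x_*\mu$ is absolutely continuous on $(0,\infty)^\ell$. The hyperplanes $\{t_i=0\}$ carry no mass, because the marginals of $\mu$ have no atoms. Thus $d^x_*\mu$ is an absolutely continuous probability measure supported on $\Delta^{\vec d}_x(E)$, and this set has positive measure.
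\end{proof}

\section{Step 1: construction of $u_g$ and proof of \eqref{eq:bad}}\label{sec:bad}

From now on we work in $\R^n$, in the setting of Theorem \ref{thm:one}. Set
\[
k=\lfloor n/2\rfloor,\quad \eta=\frac1{2n},\quad \epsilon=\frac{\kappa_n-\kappa}4,\quad c=\epsilon\eta,\quad \delta=R^{-1/2},\quad H=R^\epsilon\delta^k .
\]
Let $\Theta$ be a maximal $\delta$-separated subset of $S^{n-1}$. Given $e\in\Theta$, write $z^\perp=z-(z\cdot e)e$ and define
\begin{gather*}
|z|_e=\delta^{-1}|z^\perp|+|z|,\qquad w_e(z)=(1+|z|_e)^{-n-1},\qquad h_e=\nu*w_e,\\
B_e=\{\xi:\ |\xi\cdot e|\leq1,\ |\xi^\perp|\leq\delta^{-1}\}.
\end{gather*}
Thus $h_e(x)$ is a smoothed version of the mass of the $\delta$-tube through $x$ in direction $e$, and $B_e$ is the box dual to that tube. We regard the tube as heavy if $h_e(x)>H$. Since $|\cdot|_e$ is a norm, every convolution $m$ of $w_e$ with a finite positive measure satisfies
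\begin{equation}\label{eq:slow}
w_e(z)\,m(x)\leq m(x+z)\leq w_e(z)^{-1}m(x),\qquad x,z\in\R^n .
\end{equation}

Let $\Phi_e(z)=\delta^{1-n}\phi\big((z\cdot e)e+\delta^{-1}z^\perp\big)$. Then $\int\Phi_e=1$, $\int|\Phi_e|w_e^{-1}\lesssim1$, and $\widehat{\Phi_e}$ is supported in $B_e$. The cutoff to light tubes is
\[
\chi_e:=1_{\{h_e\leq H\}}*\Phi_e .
\]
It has Fourier support in $B_e$, and
\begin{equation}\label{eq:chi}
|\chi_e|\lesssim\min(1,H/h_e),\qquad |1-\chi_e|\lesssim(h_e/H)^\eta .
\end{equation}
To see this, insert the bounds $1_{\{h_e\leq H\}}\leq\min(1,H/h_e)$ and $1_{\{h_e>H\}}\leq(h_e/H)^\eta$ in the convolutions, and apply \eqref{eq:slow} to $h_e$.

Next we decompose in direction. Take a nonnegative smooth partition of unity $\{\gamma_e\}$ on $S^{n-1}$, with $\gamma_e$ supported in $\{|\omega-e|\leq2\delta\}$ and with $j$-th derivatives $O_j(\delta^{-j})$. Take $\beta\in C_c^\infty((\frac18,2))$ equal to $1$ on $[\frac14,1]$, and put $\beta_e(\xi)=\beta(|\xi|/R)\gamma_e(\xi/|\xi|)$. Regarding the radial function $\widehat\sigma$ as a function of the radius, we have $u=\sum_eu_e$, where
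\begin{align*}
u_e(x,t)&:=\int \mathcal K_e(x-y,t)f(y)\,dy,\\
\mathcal K_e(z,t)&:=\frac{t^{n-1}}{(2\pi)^n}\int e^{iz\cdot\xi}\,\widehat\sigma(t|\xi|)\beta_e(\xi)\,d\xi .
\end{align*}
We define
\begin{equation}\label{eq:def}
\begin{aligned}
u_g(x,t)&:=\sum_{e\in\Theta}\chi_e(x)u_e(x,t),\\
b(y)&:=H^{-\eta}\int\max_{e\in\Theta}\big[w_e(x-y)h_e(x)^\eta\big]\,d\nu(x).
\end{aligned}
\end{equation}

Recall the Bessel asymptotics \cite[Chapter VIII]{Stein}: for $r\gtrsim1$,
\begin{equation}\label{eq:bessel}
\widehat\sigma(r)=r^{-\frac{n-1}2}\sum_\pm e^{\pm ir}a_\pm(r),\qquad a_\pm(r)=c_\pm+O(r^{-1}),\quad a_\pm^{(j)}(r)=O_j(r^{-j}).
\end{equation}
The next lemma is a form of the kernel estimate of Seeger--Sogge--Stein \cite{SSS}.

\begin{lemma}\label{lem:kernel}
For every $z\in\R^n$ we have $\sum_{e\in\Theta}w_e(z)^{-1}\int_I|\mathcal K_e(z,t)|\,dt\lesssim1$.
\end{lemma}

\begin{proof}
Substitute $\xi=Rse+R^{1/2}\zeta$ with $\zeta\perp e$. The Jacobian is $R^{(n+1)/2}$. On the support of $\beta_e$ we have $s\sim1$ and $|\zeta|\lesssim1$, and the functions
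\[
|\xi|/R,\qquad \delta^{-1}\big(\xi/|\xi|-e\big),\qquad |\xi|-\xi\cdot e=\frac{|\zeta|^2}{s+|\xi|/R}
\]
have bounded derivatives of every order in $(s,\zeta)$. Insert \eqref{eq:bessel}, absorb $e^{\pm it(|\xi|-\xi\cdot e)}$ into the amplitude, and integrate by parts. For $t\in I$ this gives
\[
|\mathcal K_e(z,t)|\lesssim R\sum_\pm\big(1+R|z\cdot e\pm t|+\delta^{-1}|z^\perp|\big)^{-2n-3}.
\]
The expression in parentheses is at least $D_e:=1+\delta^{-1}{\rm dist}(z,Ie\cup(-Ie))$, and $1+|z|_e\lesssim D_e$. Using two of its powers to integrate in $t$, we obtain
\[
\int_I|\mathcal K_e(z,t)|\,dt\lesssim D_e^{-2n-1}\lesssim w_e(z)D_e^{-n}.
\]
As $I$ is bounded away from $0$, only $O(\lambda^{n-1})$ directions $e\in\Theta$ have $D_e\leq\lambda$. Hence $\sum_eD_e^{-n}\lesssim1$.
\end{proof}

The second lemma says that two typical points rarely share a heavy tube. It is proved in the next section.

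\begin{lemma}[Heavy tube estimate]\label{lem:heavy}
Uniformly in $v\in\R^n$,
\[
\iint\max_{e\in\Theta}\big[w_e(x-y-v)h_e(x)^\eta\big]\,d\nu(x)\,d\nu(y)\lesssim\delta^{k\eta}.
\]
\end{lemma}

\begin{proof}[Proof of \eqref{eq:b} and \eqref{eq:bad} using Lemma \ref{lem:heavy}]
Since $H^{-\eta}\delta^{k\eta}=R^{-c}$, the lemma is exactly \eqref{eq:b}. By \eqref{eq:chi} and Lemma \ref{lem:kernel},
\[
\sum_e|1-\chi_e(x)|\int_I|\mathcal K_e(x-y,t)|\,dt\lesssim H^{-\eta}\max_e\big[w_e(x-y)h_e(x)^\eta\big].
\]
Integrating against $|f(y)|\,dy\,d\nu(x)$ gives \eqref{eq:bad}.
\end{proof}

\section{Proof of the heavy tube estimate}\label{sec:proj}

Let $dV$ be the invariant probability measure on the Grassmannian of $k$-dimensional subspaces $V\subset\R^n$. Write $\pi_V$ both for the orthogonal projection onto $V$ and for the pushforward by it, and put $\nu_V=\pi_V\nu$. The idea of controlling tubes through orthogonal projections is taken from Orponen \cite{Orp}. The following lemma is known in sharper forms \cite{PS,DOV}, but the crude version suffices.

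\begin{lemma}\label{lem:proj}
We have $\int\|\nu_V\|_{L^{2+\eta}(V)}^{2+\eta}\,dV<\infty$.
\end{lemma}

\begin{proof}
For $\lambda=2,4,8,\dots$ let $g_\lambda=\nu*\psi_\lambda$. By \eqref{eq:sup}, $\|g_\lambda\|_2^2\leq\|g_\lambda\|_\infty\|g_\lambda\|_1\lesssim \lambda^\kappa$. The Fourier transform of $\pi_Vg_\lambda$ is the restriction of $\widehat{g_\lambda}$ to $V$. Fourier inversion gives $\|\pi_Vg_\lambda\|_\infty\lesssim \lambda^k$, while Plancherel and polar coordinates give
\[
\int\|\pi_Vg_\lambda\|_2^2\,dV=C_{n,k}\int_{\R^n}|\widehat{g_\lambda}(\xi)|^2|\xi|^{k-n}\,d\xi\lesssim \lambda^{k-n+\kappa}.
\]
Therefore $\int\|\pi_Vg_\lambda\|_{2+\eta}^{2+\eta}\,dV\lesssim \lambda^{k\eta+k-n+\kappa}$. The exponent is negative, because $k\eta\leq\frac14$, $k\leq\frac n2$ and $\kappa<\frac n2-\frac14$. Finally, $\nu_V=\pi_V(\nu*\phi)+\sum_\lambda\pi_Vg_\lambda$ as distributions, and the first term is bounded in $L^1\cap L^\infty$. The lemma follows from Minkowski's inequality.
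\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:heavy}]
Let $W(\zeta)=(1+|\zeta|/\delta)^{-n-1}$, so that $\|W\|_{L^1(V)}\sim\delta^k$. Fix $e$. The subspaces $V$ with $|\pi_Ve|\leq\delta$ form a set of measure $\sim\delta^k$: by rotation invariance, this is the measure of the $\delta$-neighborhood of a great sphere of codimension $k$ in $S^{n-1}$. For such $V$ we have $|\pi_Vz|\leq|z^\perp|+\delta|z|=\delta|z|_e$. Hence
\[
w_e(z)\leq W(\pi_Vz),\qquad h_e(x)\leq(\nu_V*W)(\pi_Vx),
\]
where the convolution is taken in $V$. Average over these $V$, and then extend the integral to all $V$. The resulting bound does not involve $e$, so
\[
\max_e\big[w_e(z)h_e(x)^\eta\big]\lesssim\delta^{-k}\int W(\pi_Vz)\,(\nu_V*W)(\pi_Vx)^\eta\,dV .
\]
Put $z=x-y-v$ and integrate in $x$ and $y$. The quantity to be estimated is
\[
\lesssim\delta^{-k}\int\!\!\int_V(\nu_V*W)(\zeta-\pi_Vv)\,(\nu_V*W)(\zeta)^\eta\,\nu_V(\zeta)\,d\zeta\,dV .
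\]
By the inequalities of H\"older and Young, the inner integral is $\lesssim\delta^{k(1+\eta)}\|\nu_V\|_{2+\eta}^{2+\eta}$. Lemma \ref{lem:proj} completes the proof.
\end{proof}

\section{Step 2: proof of \eqref{eq:good}}\label{sec:good}

Let $\sigma_r$ be the unnormalized surface measure on $\{|\xi|=r\}$, and put
\[
f_{e,r}(x)=\int e^{ix\cdot\xi}\beta_e(\xi)\widehat f(\xi)\,d\sigma_r(\xi).
\]
In polar coordinates, the definition \eqref{eq:def} becomes
\[
u_g(x,t)=\frac{t^{n-1}}{(2\pi)^n}\int_{R/4}^R\widehat\sigma(tr)\sum_e\chi_e(x)f_{e,r}(x)\,dr .
\]
Insert \eqref{eq:bessel}. Apply Plancherel in $t$ to the two main terms, and Cauchy--Schwarz in $r$ to the error term. This gives
\begin{equation}\label{eq:liu}
\|u_g(x,\cdot)\|_{L^2(I)}^2\lesssim R^{1-n}\int_{R/4}^R\Big|\sum_e\chi_e(x)f_{e,r}(x)\Big|^2dr ,
\end{equation}
which is the part of Liu's identity \cite{Liu} that we need. We estimate the right side with the following lemma. Closely related inequalities were derived from refined decoupling by Carbery--Iliopoulou--Wang \cite{CIW}.

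\begin{lemma}\label{lem:L2}
Let $R/4\leq r\leq R$, and for $e\in\Theta$ let $g_e$ be a Schwartz function with Fourier support in $re+4B_e$. Then
\[
\int\Big|\sum_eg_e\Big|^2d\nu\lesssim R^\epsilon\Big(R^\kappa\sum_e\int|g_e|^2\Big)^{\frac{n-1}{n+1}}\Big(\delta^{1-n}\sum_e\int|g_e|^2h_e\Big)^{\frac2{n+1}} .
\]
\end{lemma}

\begin{proof}[Proof of \eqref{eq:good} using Lemma \ref{lem:L2}]
Fix a Schwartz function $\Lambda$ with Fourier support in $B(0,1)$ and with $|\Lambda|\geq1$ on the support of $\nu$. Since $f_{e,r}$ has Fourier support in $re+2B_e$, the lemma applies to $g_e=\chi_e\Lambda f_{e,r}$. By \eqref{eq:chi},
\[
|g_e|^2\lesssim|\Lambda f_{e,r}|^2,\qquad |g_e|^2h_e\lesssim H|\Lambda f_{e,r}|^2 .
\]
The Fourier transform of $\Lambda f_{e,r}$ is $\widehat\Lambda*(\beta_e\widehat f\sigma_r)$, and $|\widehat\Lambda|*\sigma_r\lesssim1$. Plancherel and Cauchy--Schwarz therefore give $\|\Lambda f_{e,r}\|_2^2\lesssim\int|\beta_e\widehat f|^2\,d\sigma_r$. As $\sum_e|\beta_e|^2\lesssim1$ and $\delta^{1-n}H=R^{\frac{n-1-k}2+\epsilon}$, we get
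\[
\int\Big|\sum_e\chi_ef_{e,r}\Big|^2d\nu\lesssim R^{2\epsilon+\frac{(n-1)\kappa+n-1-k}{n+1}}\int|\widehat f|^2\,d\sigma_r .
\]
Integrate in $r$ and use \eqref{eq:liu}. The left side of \eqref{eq:good} is then bounded by a constant times $\|f\|_2^2$ times $R$ to the power
\[
1-n+2\epsilon+\frac{(n-1)\kappa+n-1-k}{n+1}=-\kappa+2\epsilon-\frac{2n}{n+1}(\kappa_n-\kappa)\leq-\kappa-2\epsilon .
\]
Since $c\leq\epsilon$, this proves \eqref{eq:good}.
\end{proof}

It remains to prove Lemma \ref{lem:L2}. Let $p=\frac{2(n+1)}{n-1}$, and write $\zeta=(\zeta',\zeta_n)\in\R^{n-1}\times\R$. We use \cite[Theorem 1.1]{BD} in the following standard form. The constant $A$ is accommodated by a parabolic dilation and a splitting into boundedly many separated families.

\begin{theorem}[Bourgain--Demeter]\label{thm:BD}
Let $A,K\geq1$. Let $c_\theta$ be finitely many points of $B(0,A)\subset\R^{n-1}$, at most $A$ of which lie in any ball of radius $1/K$. Let $G_\theta$ be Schwartz functions on $\R^n$ with Fourier supports in
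\[
\big\{\zeta:\ |\zeta'-c_\theta|\leq A/K,\ \big|\zeta_n-|\zeta'|^2\big|\leq A/K^2\big\}.
\]
Then for every $\epsilon>0$,
\[
\Big\|\sum_\theta G_\theta\Big\|_p^p\leq C_{n,A,\epsilon}K^\epsilon\Big(\sum_\theta\|G_\theta\|_p^2\Big)^{p/2}.
\]
\end{theorem}

The next lemma is a version of the refined decoupling inequality of \cite{GIOW}, with $\sum_em_e$ in place of the number of wave packets through a point. See \cite{CLPY} for another weighted formulation, and \cite{GMW} for the use of a square function in this role. Approximation by a paraboloid in small steps goes back to \cite{PrS} and \cite[Section 7]{BD}.

\begin{lemma}[Weighted decoupling]\label{lem:dec}
Let $e$ range over a nonempty subset of $\Theta$, let $g_e$ be as in Lemma \ref{lem:L2}, and let $m_e$ be positive functions satisfying \eqref{eq:slow}. Then
\[
\int\Big|\sum_eg_e\Big|^p\Big(\sum_em_e\Big)^{1-p/2}\lesssim R^\epsilon\sum_e\int|g_e|^pm_e^{1-p/2}.
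\]
\end{lemma}

\begin{proof}
For a nonempty set $\tau$ of directions put
\[
g_\tau=\sum_{e\in\tau}g_e,\qquad m_\tau=\sum_{e\in\tau}m_e,\qquad S(\tau)=\int|g_\tau|^pm_\tau^{1-p/2}.
\]
If $\tau$ is partitioned into $N$ sets $\theta$, then $m_\tau\geq m_\theta$ and $p>2$ give the trivial bound
\begin{equation}\label{eq:trivial}
S(\tau)\leq N^{p-1}\sum_\theta S(\theta).
\end{equation}
Let $K$ be a large integer, independent of $R$. The half-open grid cubes of side $K^{-j}$ partition the directions into cells of generation $j$. We claim that if $\tau$ is such a cell and $\rho=K^{-j}$ satisfies $K^2\delta\leq\rho\leq K^{-1}$, then
\begin{equation}\label{eq:step}
S(\tau)\leq CK^\epsilon\sum_\theta S(\theta),
\end{equation}
where $\theta$ runs over the cells of generation $j+1$ in $\tau$, and $C$ does not depend on $K$.

The claim implies the lemma. Choose $K$ so that $C\leq K^\epsilon$. Pass to generation $1$ by \eqref{eq:trivial}, and apply \eqref{eq:step} until the side length drops below $K^2\delta$. Each cell now has $O_K(1)$ elements, and we finish with \eqref{eq:trivial}. There are at most $\log_K(1/\delta)$ uses of \eqref{eq:step}, so the total loss is $O_K(\delta^{-2\epsilon})=O_K(R^\epsilon)$.

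We now prove \eqref{eq:step}, with all constants independent of $K$. Choose coordinates in which $e_0=(0,\dots,0,1)$ belongs to $\tau$, and introduce the frequency variable $\zeta$ by
\[
\xi=re_0+L\zeta,\qquad L\zeta:=\big(r\rho\zeta',-\tfrac12r\rho^2\zeta_n\big).
\]
Let $e=(e',e_n)\in\tau$ and $\xi\in re+4B_e$. Then $|\xi|=r+O(1)$ and $|\xi-re_0|\lesssim r\rho$, so $\xi_n=r-\frac{|\xi'|^2}{2r}+O(1+r\rho^4)$. Since $K^2\delta\leq\rho\leq K^{-1}$, it follows that
\begin{equation}\label{eq:parab}
\zeta'=e'/\rho+O(K^{-2}),\qquad \zeta_n=|\zeta'|^2+O(K^{-2}).
\end{equation}
For each $\theta$ pick one $e\in\theta$ and let $c_\theta=e'/\rho$. These points are bounded. Only $O(1)$ of them lie in any ball of radius $1/K$, because $e\mapsto e'$ is bi-Lipschitz near $e_0$.

Put $\Psi_y(x)=\phi(K^{-2}L(x-y))$. Multiplication by $\Psi_y$ moves $\zeta$ by at most $K^{-2}$, so it preserves \eqref{eq:parab}. Theorem \ref{thm:BD} is invariant under affine changes of the frequency variable, and so it applies to the functions $\Psi_yg_\theta$. Together with H\"older's inequality and $m_\tau=\sum_\theta m_\theta$, it gives
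\begin{equation}\label{eq:local}
\begin{aligned}
\|\Psi_yg_\tau\|_p^p&\lesssim K^\epsilon\Big(\sum_\theta\|\Psi_yg_\theta\|_p^2\Big)^{p/2}\\
&\leq K^\epsilon m_\tau(y)^{p/2-1}\sum_\theta\|\Psi_yg_\theta\|_p^p\,m_\theta(y)^{1-p/2}.
\end{aligned}
\end{equation}

The weights vary slowly at the scale of $\Psi_y$. Indeed, $K^{-2}R\rho\geq\delta^{-1}$, so for $e\in\tau$,
\[
|z|_e\lesssim\delta^{-1}(|z'|+\rho|z_n|)\lesssim|K^{-2}Lz| .
\]
Let $m$ be $m_\tau$ or one of the $m_\theta$. By \eqref{eq:slow}, both $m(y)/m(x)$ and its reciprocal are $\lesssim(1+|K^{-2}L(x-y)|)^{n+1}$. Since $\phi$ is a Schwartz function,
\[
\int|\Psi_y(x)|^p\,m(y)^{1-p/2}\,dy\sim\|\Psi_0\|_p^p\,m(x)^{1-p/2}.
\]
Multiplying \eqref{eq:local} by $m_\tau(y)^{1-p/2}$ and integrating in $y$ now gives \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:L2}]
Discard the directions with $g_e=0$, and set
\[
g=\sum_eg_e,\qquad m_e=\delta^{1-n}|g_e|^2*w_e,\qquad M=\sum_em_e .
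\]
Because of its Fourier support, $g_e$ is reproduced by convolution with a kernel of modulus $\lesssim\delta^{1-n}w_e$. As $\int w_e\lesssim\delta^{n-1}$, Cauchy--Schwarz gives $|g_e|^2\lesssim m_e$. The $m_e$ satisfy \eqref{eq:slow}, so Lemma \ref{lem:dec} yields
\begin{equation}\label{eq:first}
\int|g|^pM^{1-p/2}\lesssim R^\epsilon\sum_e\int|g_e|^2 .
\end{equation}

Similarly $g=g*\phi_{6R}$, so $\int|g|^2\,d\nu\lesssim\int|g|^2\,\widetilde\nu$, where $\widetilde\nu=\nu*|\phi_{6R}|$. We have $\widetilde\nu\lesssim R^\kappa$ by \eqref{eq:sup}, and $\widetilde\nu*w_e=h_e*|\phi_{6R}|\lesssim h_e$ by \eqref{eq:slow}. Hence
\begin{equation}\label{eq:second}
\int M\widetilde\nu=\delta^{1-n}\sum_e\int|g_e|^2\,(\widetilde\nu*w_e)\lesssim\delta^{1-n}\sum_e\int|g_e|^2h_e .
\end{equation}
By H\"older's inequality,
\[
\int|g|^2\,\widetilde\nu\leq\Big(\|\widetilde\nu\|_\infty\int|g|^pM^{1-p/2}\Big)^{2/p}\Big(\int M\widetilde\nu\Big)^{1-2/p}.
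\]
Since $\frac2p=\frac{n-1}{n+1}$, the lemma follows from \eqref{eq:first} and \eqref{eq:second}.
\end{proof}

This completes the proof of Theorem \ref{thm:one}, and hence of Theorem \ref{thm:main}.

\appendix
\section{Proof of Corollary \ref{cor:odd}}

The fractal restriction estimate of Du--Zhang \cite[Section 2]{DZ} states that for a measure $\nu$ of codimension $\kappa$ in $\R^n$, all $r\geq1$ and every $s<\frac{(n-1)(n-\kappa)}n$,
\[
\int\Big|\int_{S^{n-1}}e^{irx\cdot\omega}g(\omega)\,d\sigma(\omega)\Big|^2d\nu(x)\leq C_{s,\nu}\,r^{-s}\|g\|_{L^2(\sigma)}^2 .
\]
Inequality \eqref{eq:liu} remains valid with every $\chi_e$ replaced by $1$. Combining the two gives $\int\|u(x,\cdot)\|_{L^2(I)}^2\,d\nu(x)\lesssim R^{-s}\|f\|_2^2$. We may take $s>\kappa$ as soon as
\[
\kappa<\frac{n(n-1)}{2n-1}=\frac n2-\frac14-\frac1{8n-4}.
\]
In this range the conclusion of Theorem \ref{thm:one} therefore holds with $u_g=u$ and $b=0$. The bound on $\kappa$ increases with $n$, so the argument of Section \ref{sec:outline} applies without change. \qed

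\end{document}
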